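\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}
\usepackage{slashed}

\def\Spaa#1{\langle #1\rangle}
\def\Spbb#1{[#1]}
\def\Spab#1{\langle #1]}
\def\Spba#1{[#1\rangle}
\def\ket#1{|#1\rangle}
\def\bket#1{|#1]}
\def\bra#1{\langle #1|}
\def\bbra#1{[#1|}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\allowdisplaybreaks

\title{Fermion Pair Deformation and All-Plus Amplitudes with Arbitrary Mass and Magnetic Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the study of boundary contributions under fermion pair deformation, begun in \cite{FZ}, to massive quarks and to all orders in the anomalous magnetic moment. We first show that the off-shell currents of $n$ positive helicity gluons are gauge equivalent to one elementary triangular matrix. This gives the all-plus tree amplitude of a massive particle, with any spin and any local couplings along its color line, as a product of matrices whose size does not depend on $n$. For a quark with anomalous magnetic moment we obtain an explicit product of $8\times 8$ matrices with only physical poles, where previously only a recursion was known. Its boundary contribution is a single term, linear in the moment. We also give the boundary contribution for arbitrary gluon helicities in terms of off-shell currents.}

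\keywords{Amplitude Calculation}

\begin{document}
\maketitle

\section{Motivations}

The BCFW recursion relation \cite{BCF,BCFW} rebuilds a tree amplitude from its poles in a deformation parameter $z$. When $A(z)$ does not vanish at infinity, the relation takes the form
\begin{equation}
A=\sum_{\rm poles}+\,B ,\label{intro}
\end{equation}
where the boundary contribution $B$ is the $z^0$ term of the large $z$ expansion. Factorization alone does not determine $B$.

Several ways to find $B$ have been developed. One can isolate the Feynman diagrams that contribute \cite{FWWZ}, use the zeros of the amplitude \cite{BC}, or apply further deformations \cite{FZQR}. One can also treat the deformed particles as hard fields in a soft background \cite{AHK}, so that $B$ becomes the form factor of a boundary operator \cite{JF}. The deformation of a quark pair was studied by Feng and Zhang \cite{FZ} in two cases: massless QCD, and massless quarks with an anomalous magnetic moment coupled to positive helicity gluons. Later Huang, Jin and Li showed that in massless QCD the leading boundary operator is a light-like Wilson line \cite{HJL}.

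The magnetic moment is of most interest for the top quark, whose mass cannot be dropped. This theory was analyzed by Larkoski and Peskin \cite{LP}. They showed that deformations of two gluons with opposite helicities reduce every amplitude to amplitudes in which all gluons have the same helicity. For these remaining amplitudes they found a closed formula when the quark is massless. For a massive quark they gave a recursion in an auxiliary scalar theory, and left the closed formula open. The all-multiplicity formulas for massive particles that we know of all assume minimal coupling. They cover scalars \cite{FK,FRT}, quarks \cite{SW,Ochirov} and, most recently, spinning matter with one negative helicity gluon \cite{Das}.

In this paper we obtain three results, all at tree level and for a single matter line.
\begin{itemize}
\item Formula (\ref{master}) gives the all-plus amplitude of a massive particle of any spin, with an arbitrary local wave operator.
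\item Formula (\ref{product}) gives the all-plus amplitude of a massive quark, exactly in the anomalous moment and for any number of gluons. This is the formula missing in \cite{LP}.
\item Formula (\ref{Bgeneral}) gives the boundary contribution of the fermion pair deformation for any mass, moment, quark spins and gluon helicities. For all-plus gluons it reduces to the single term (\ref{Bplus}).
\end{itemize}

The plan is the following. In section two we arrange the off-shell gluon currents into a matrix, and bring this matrix to a simple form when all helicities are positive. In section three we calculate the boundary contribution for general helicities. In section four we solve the all-plus sector with anomalous magnetic moment and compare with known special cases. Section five contains a summary.

\section{Off-shell gluon currents as matrices}

We take all momenta outgoing and use
\begin{equation}
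\slashed k=\ket k\bbra k+\bket k\bra k,\qquad \Spaa{ij}\Spbb{ji}=2k_i\cdot k_j=s_{ij},\qquad
\Spab{i|\gamma^\mu|j}\Spab{k|\gamma_\mu|l}=2\Spaa{ik}\Spbb{lj}.
\end{equation}
The matter particle has momentum $p$, its antiparticle has momentum $\bar p$, and the gluons have momenta $k_1,\dots,k_n$. We write
\begin{equation}
P_{i,j}=k_i+\dots+k_j,\qquad Q_j=p+P_{1,j},\qquad y_j=Q_j^2-m^2 ,
\end{equation}
where empty sums are zero. Thus $Q_0=p$, $Q_n=-\bar p$ and $y_0=y_n=0$. The kinematics are assumed to be generic.

Let $\Pi_\mu=iD_\mu=i\partial_\mu+gA^a_\mu t^a$, so that $[\Pi_\mu,\Pi_\nu]=igF_{\mu\nu}$. Here $t^a=T^a/\sqrt2$ and ${\rm tr}\,T^aT^b=\delta^{ab}$. We consider the Lagrangian
\begin{equation}
L=-\tfrac14F^a_{\mu\nu}F^{a\mu\nu}+\bar\Psi\,K(\Pi)\,\Psi ,\label{Lag}
\end{equation}
where $\Psi$ is in the fundamental representation and carries any finite set of Lorentz indices. The wave operator $K$ is a polynomial in the noncommuting $\Pi_\mu$, with constant coefficients acting on the Lorentz indices. The field strength and its covariant derivatives are commutators of the $\Pi_\mu$, so (\ref{Lag}) includes all multipole and contact couplings with a single color chain. We assume that the free operator $K(Q)$ is invertible off shell. The external wave functions obey $\bar uK(Q_0)=0$ and $K(Q_n)v=0$.

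A tree diagram consists of the matter line with gluon trees attached to it. These trees sum to the Berends-Giele currents \cite{BG}. The currents are the coefficients of a formal solution of the Yang-Mills equation \cite{BG,RS},
\begin{equation}
gA^{a\mu}t^a=\sum g^{s}\,J^\mu(i_1,\dots,i_s)\,T^{a_{i_1}}\cdots T^{a_{i_s}}\,e^{i(k_{i_1}+\dots+k_{i_s})\cdot x},\label{pert}
\end{equation}
where the sum is over ordered sets of distinct gluons. We normalize $J^\mu(j)=\epsilon_j^\mu/\sqrt2$. For positive helicity and reference spinor $r$ this is $\Spab{r|\gamma^\mu|j}/(2\Spaa{rj})$.

For the color ordering $(1,\dots,n)$, the term of (\ref{pert}) containing the gluons $i+1,\dots,j$ turns the wave $e^{-iQ_j\cdot x}$ into $e^{-iQ_i\cdot x}$. Thus $\Pi^\mu$ is represented by an upper triangular matrix with indices $0,\dots,n$,
\begin{equation}
\Pi^\mu_{jj}=Q_j^\mu,\qquad \Pi^\mu_{ij}=J^\mu(i+1,\dots,j)\quad (i<j),\label{Pi}
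\end{equation}
and products of operators become products of matrices. In particular the Yang-Mills equation reads
\begin{equation}
[\Pi_\mu,[\Pi^\mu,\Pi^\nu]]=0 .\label{YM}
\end{equation}

For the matrix $K=K(\Pi)$, the vertices along the matter line are $iK_{ij}$ with $i<j$, and the propagators are $iK_{jj}^{-1}$. Hence the full amplitude is $ig^n\sum_{\rm perm}T^{a_1}\cdots T^{a_n}A(1,\dots,n)$, where $A=\bar u\,\cS(K)\,v$ and
\begin{align}
\cS(K)&=\sum_{0=i_0<i_1<\dots<i_s=n}(-1)^{s-1}K_{i_0i_1}K_{i_1i_1}^{-1}K_{i_1i_2}\cdots K_{i_{s-1}i_{s-1}}^{-1}K_{i_{s-1}i_s}\nonumber\\
&=K_{0n}-K_{0I}K_{II}^{-1}K_{In}.\label{Schur}
\end{align}
Here $I=\{1,\dots,n-1\}$ labels the internal lines.

A second form of the amplitude will be useful. Take a column $\psi$ with
\begin{equation}
\psi_n=v,\qquad (K\psi)_j=0\quad(j=1,\dots,n).\label{column}
\end{equation}
These conditions fix $\psi_I=-K_{II}^{-1}K_{In}v$. They leave $\psi_0$ free, but $\bar uK_{00}=0$, so for every choice of $\psi_0$ we have
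\begin{equation}
\bar u\,\cS(K)\,v=\bar u\,(K\psi)_0 .\label{row0}
\end{equation}

\subsection{Gauge transformations}

Let $U$ be an invertible upper triangular matrix of numbers. Under $\Pi\to U^{-1}\Pi U$, equation (\ref{YM}) is preserved and $K\to U^{-1}KU$. The column $U_{nn}U^{-1}\psi$ obeys (\ref{column}) for the new operator. Using (\ref{row0}) we get
\begin{equation}
\bar u\,\cS(U^{-1}KU)\,v=\frac{U_{nn}}{U_{00}}\;\bar u\,\cS(K)\,v .\label{covariance}
\end{equation}
In particular, the amplitude is unchanged when $U$ has unit diagonal.

Now let $\Pi'$ be any upper triangular solution of (\ref{YM}) with $\Pi'_{jj}=Q_j$, such that each $\Pi'_{j-1,j}$ differs from $J(j)$ by a multiple of $k_j$. We claim that $\Pi'=U^{-1}\Pi U$ for some $U$ with unit diagonal.

To see this, suppose that the two matrices agree for $j-i<d$. Let $\delta=\Pi'_{ij}-\Pi_{ij}$ for an entry with $j-i=d$, and put $P=P_{i+1,j}$. If $d=1$, then $\delta\propto P$ by assumption. If $d\ge2$, all terms in the $(i,j)$ entry of (\ref{YM}) that contain shorter entries agree, and subtracting the two equations gives
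\begin{equation}
P^2\delta^\nu-P^\nu\,(P\cdot\delta)=0 .
\end{equation}
Since $P^2\ne0$, we again have $\delta\propto P$. Next conjugate $\Pi$ by $1+C$, where $C$ has entries only at $j-i=d$. This changes $\Pi_{ij}$ by $-C_{ij}P_{i+1,j}$ at $j-i=d$, and leaves all shorter entries unchanged. So we can remove every difference at distance $d$. Repeating the step for $d=1,\dots,n$ proves the claim.

It follows that any such solution of (\ref{YM}) can replace the currents in the calculation of amplitudes.

\subsection{Currents with all positive helicities}

Choose an arbitrary spinor $\ket0\equiv\ket r$, and define the upper triangular matrix
\begin{equation}
X^\mu_{jj}=Q_j^\mu,\qquad X^\mu_{ij}=\tfrac12\Spab{i|\gamma^\mu|j}\quad(0\le i<j\le n).\label{X}
\end{equation}
Its off-diagonal entries obey $\slashed X_{ij}=\ket i\bbra j+\bket j\bra i$. We will show that $X$ describes $n$ positive helicity gluons. For this we decompose
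\begin{equation}
\slashed X^2=X^2+\Phi,\qquad \Phi=\tfrac14[\gamma_\mu,\gamma_\nu][X^\mu,X^\nu].\label{Phi}
\end{equation}
The matrix $\Phi$ preserves chirality and is traceless in each chiral block. Its two blocks are the two duality components of the field strength. Its diagonal entries $\Phi_{jj}$ vanish.

Acting on angle spinors, and for $i<j$, we have
\begin{align}
(\slashed X^2)_{ij}&=\slashed Q_i\bket j\bra i+\ket i\bbra j\slashed Q_j+\sum_{i<t<j}\ket i\Spbb{tj}\bra t\nonumber\\
&=\slashed Q_i\bket j\bra i+\ket i\bbra j(\slashed Q_j-\slashed P_{i+1,j-1})\nonumber\\
&=\slashed Q_i\bket j\bra i+\ket i\bbra j\slashed Q_i=\Spab{i|Q_i|j}.
\end{align}
We used $\bbra j\slashed k_j=0$, and then $\{\slashed Q_i,\slashed X_{ij}\}=2Q_i\cdot X_{ij}$. The result is proportional to the identity, so
\begin{equation}
\Phi=0\ \ \text{on angle spinors},\qquad (X^2)_{ij}=\Spab{i|Q_i|j}\quad(i<j).\label{Xsq}
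\end{equation}
Acting on square spinors we have instead
\begin{equation}
(\slashed X^2)_{ij}=\slashed Q_i\ket i\bbra j+\bket j\bra i\slashed Q_j+\sum_{i<t<j}\bket t\Spaa{it}\bbra j .
\end{equation}
Subtracting $(X^2)_{ij}=\slashed Q_i\ket i\bbra j+\bket j\bra i\slashed Q_i$ gives
\begin{equation}
\Phi_{ij}=\bket j\bra i\slashed P_{i+1,j}-\slashed P_{i+1,j-1}\ket i\bbra j .\label{Phiij}
\end{equation}

The first statement in (\ref{Xsq}) says that $[X^\mu,X^\nu]$ is self-dual. Therefore $[X_\mu,[X^\mu,X^\nu]]$ is proportional to $\varepsilon^{\mu\nu\rho\sigma}[X_\mu,[X_\rho,X_\sigma]]$, which is zero by the Jacobi identity. So $X$ solves (\ref{YM}).

It remains to normalize the polarization vectors. Let $\Delta$ be the diagonal matrix with $\Delta_{00}=1$ and $\Delta_{jj}=1/(\Spaa{01}\Spaa{12}\cdots\Spaa{j-1,j})$. Then
\begin{equation}
(\Delta^{-1}X^\mu\Delta)_{j-1,j}=\frac{\Spab{j-1|\gamma^\mu|j}}{2\Spaa{j-1,j}} .
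\end{equation}
This is $J^\mu(j^+)$ with reference spinor $\ket{j-1}$, and a change of reference spinor only adds a multiple of $k_j$. By the previous subsection, $\Delta^{-1}X\Delta$ is gauge equivalent to the matrix of all-plus currents. Using (\ref{covariance}) we arrive at
\begin{equation}
A(1^+,\dots,n^+)=\frac{\bar u\;\cS\big(K(X)\big)\;v}{\Spaa{r1}\Spaa{12}\cdots\Spaa{n-1,n}} .\label{master}
\end{equation}
This is the main result of this section. It holds for every wave operator in (\ref{Lag}), and the argument also shows that it does not depend on $r$.

Some related work should be mentioned. The self-dual solution itself is known in other gauges \cite{BG,Bardeen,RS}. Spinors attached to internal lines play a similar role in the MHV rules for massive particles \cite{BS}. Vertices with any number of positive helicity gluons for a general local operator have been derived from twistor space \cite{KMSW,CS}. The advantage of (\ref{X}) is that every vertex is a polynomial in one elementary matrix, and that any number of vertices and massive propagators can be summed, as we now show.

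\subsection{The product form}

For any column $\chi$, definition (\ref{X}) gives
\begin{equation}
(X^\mu\chi)_i=Q_i^\mu\chi_i+\tfrac12\bra i\gamma^\mu\,\sigma_i[\chi],\qquad \sigma_i[\chi]=\sum_{j>i}\bket j\otimes\chi_j .\label{partial}
\end{equation}
Suppose that $K$ has degree $d$ and that $\Psi$ has $f$ Lorentz components. For the column $\psi$ of (\ref{column}), collect the partial sums $\sigma_i[X^{\mu_1}\cdots X^{\mu_t}\psi]$ with $0\le t<d$ into one vector $\Sigma_i$. It has $\frac23(4^d-1)f$ components.

Applying (\ref{partial}) repeatedly, we find for $t\le d$ that $(X^{\mu_1}\cdots X^{\mu_t}\psi)_i$ equals $Q_i^{\mu_1}\cdots Q_i^{\mu_t}\psi_i$ plus a linear function of $\Sigma_i$. For $i\in I$, the equation $(K\psi)_i=0$ therefore gives $\psi_i$ as $K(Q_i)^{-1}$ times a linear function of $\Sigma_i$. Inserting this into $\sigma_{i-1}[\chi]=\sigma_i[\chi]+\bket i\otimes\chi_i$ expresses $\Sigma_{i-1}$ linearly through $\Sigma_i$. The coefficients depend only on $Q_i$, $\ket i$ and $\bket i$.

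The recursion starts from $\Sigma_{n-1}$, which is fixed by $\psi_n=v$, and it ends with $\bar u(K\psi)_0$, which is linear in $\Sigma_0$. Thus the numerator of (\ref{master}) is a matrix element of a product of $n-1$ matrices whose size is independent of $n$. In any theory of the form (\ref{Lag}), a color-ordered all-plus amplitude can be evaluated in $O(n)$ operations. For the quark we will find much smaller matrices than this general counting gives.

\section{The boundary contribution with fermion deformation}

In this section the gluon helicities are arbitrary. The quark Lagrangian of \cite{LP} is
\begin{equation}
\bar\Psi\Big[i\slashed D-m+\frac{ga}{4m}\Sigma_{\mu\nu}F^{\mu\nu}\Big]\Psi,\qquad \Sigma_{\mu\nu}=\tfrac i2[\gamma_\mu,\gamma_\nu].
\end{equation}
With $\Phi=\slashed\Pi^2-\Pi^2=\frac g2\Sigma_{\mu\nu}F^{\mu\nu}$, its wave operator is
\begin{equation}
\cD=\slashed\Pi-m+\kappa\Phi,\qquad \kappa=\frac a{2m}.\label{Dirac}
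\end{equation}
For massless quarks we keep $\kappa$ as an independent coupling.

We deform the quark pair by
\begin{equation}
p\to p+zl,\qquad \bar p\to\bar p-zl,\qquad l^2=l\cdot p=l\cdot\bar p=0 ,\label{shift}
\end{equation}
with $l^\mu=\frac12\Spab{l|\gamma^\mu|l}$. The wave functions can be taken linear in $z$,
\begin{equation}
\bar u(z)=\bar u_0+z\bar u_1,\qquad v(z)=v_0+zv_1 .
\end{equation}
For $m\ne0$ we split them into chiral parts \cite{AHH}, $\bar u=\bra u+\bbra u$ and $v=\ket v+\bket v$. The Dirac equation gives $\bra u=\bbra u\slashed p/m$ and $\ket v=\slashed Q_n\bket v/m$. We keep $\bbra u$ and $\bket v$ fixed under the deformation, so that
\begin{equation}
\bar u_1=\bbra u\slashed l/m,\qquad v_1=\slashed l\bket v/m .\label{frame}
\end{equation}
For $m=0$ we call the two momenta $q$ and $\bar q$ and use the deformation of \cite{FZ}, namely
\begin{equation}
\slashed l=\ket q\bbra{\bar q}+\bket{\bar q}\bra q,\qquad \bket q\to\bket q+z\bket{\bar q},\qquad \ket{\bar q}\to\ket{\bar q}-z\ket q .\label{shift0}
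\end{equation}

The currents do not depend on $z$. The only poles are at $z_j=-y_j/(2l\cdot Q_j)$, where a quark propagator goes on shell. By (\ref{Schur}), the relation (\ref{intro}) becomes
\begin{equation}
A=B-\sum_{j=1}^{n-1}\sum_{\rm spins}\frac{A_L(1,\dots,j;z_j)\,A_R(j+1,\dots,n;z_j)}{y_j}.\label{recursion}
\end{equation}

Now we calculate $B$. The deformation adds $zl^\mu$ times the unit matrix to $\Pi^\mu$. Since $\Phi$ is a commutator, it is unchanged, and $\cD\to\cD+z\slashed l$. In (\ref{Schur}) only the inverse $(\cD_{II}+z\slashed l)^{-1}$ depends on $z$. Because $\slashed l^2=0$, this inverse does not vanish at infinity, and we need its Laurent expansion.

Define
\begin{equation}
E=[\slashed l,\Phi]=[2l\cdot\Pi,\slashed\Pi],\qquad N=2l\cdot\Pi+\kappa E,\qquad N'=2l\cdot\Pi-\kappa E .\label{N}
\end{equation}
From $\slashed l^2=0$ it follows that $\{\slashed l,E\}=0$ and
\begin{equation}
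\slashed l\,\cD\,\slashed l=N\slashed l=\slashed lN' .\label{lDl}
\end{equation}
All these matrices are upper triangular, so (\ref{lDl}) also holds for their $II$ blocks. The blocks $N_{II}$ and $N'_{II}$ have the nonzero numbers $2l\cdot Q_j$ on the diagonal, and their inverses are finite sums. Choose any vector $w$ with $2l\cdot w=1$ and put
\begin{equation}
R_0=N_{II}^{-1}\slashed l=\slashed l\,N_{II}'^{-1},\qquad R_1=(1-R_0\cD_{II})\,\slashed w\,(1-\cD_{II}R_0).\label{R}
\end{equation}
By (\ref{lDl}) we have $\slashed lR_0=0$, $\slashed l\cD_{II}R_0=\slashed l$ and $R_0\cD_{II}R_0=R_0$. Together with $\slashed l\slashed w=1-\slashed w\slashed l$, these give
\begin{equation}
\slashed lR_1=1-\cD_{II}R_0,\qquad R_0\cD_{II}R_1=0 .\label{Rid}
\end{equation}
We claim that, at large $z$,
\begin{equation}
(\cD_{II}+z\slashed l)^{-1}=R_0+\sum_{k\ge0}\frac{Y_k}{z^{k+1}},\qquad Y_k=(-R_1\cD_{II})^kR_1 .\label{Laurent}
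\end{equation}
To check this, multiply the right hand side by $\cD_{II}+z\slashed l$ from the left. The $z^1$ term is $\slashed lR_0=0$. The $z^0$ term is $\cD_{II}R_0+\slashed lR_1=1$. The $z^{-k-1}$ term is
\begin{equation}
\cD_{II}Y_k-\slashed lR_1\cD_{II}Y_k=\cD_{II}R_0\cD_{II}Y_k ,
\end{equation}
which vanishes by (\ref{Rid}), because $Y_k$ begins with $R_1$.

Inserting (\ref{Laurent}) into (\ref{Schur}), we get $\cS(\cD+z\slashed l)=\sum_{k\ge0}S_kz^{-k}$ with
\begin{equation}
S_0=\cD_{0n}-\cD_{0I}R_0\cD_{In},\qquad S_{k+1}=-\cD_{0I}Y_k\cD_{In}.
\end{equation}
The boundary contribution is therefore
\begin{equation}
B=\bar u_0S_0v_0+\bar u_1S_1v_0+\bar u_0S_1v_1+\bar u_1S_2v_1 .\label{Bgeneral}
\end{equation}
This formula is exact in $m$ and $\kappa$ and holds for all spins and helicities. It is gauge invariant and independent of $w$, since it is a Laurent coefficient of $A(z)$.

\subsection*{An example}

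Take the spin states with $\bar u\slashed l=0$ and $\slashed lv=0$, whose wave functions do not depend on $z$. We can write $\bar u=\bar u'\slashed l$ and $v=\slashed lv'$. Applying (\ref{lDl}) to each factor of $\cD$ in $S_0$ gives
\begin{equation}
B=\bar u'\,\cS(N)\,v,\qquad N=2i\big(l\cdot D+g\kappa\,l^\mu\gamma^\nu F_{\mu\nu}\big).
\end{equation}
So $B$ is the amplitude for transport along the null direction $l$. The quark mass has dropped out of the transport operator, while the magnetic moment rotates the spin along the line. For $m=\kappa=0$ this is the Wilson line of \cite{HJL}, and the first line of (\ref{Schur}) reproduces the sum over products of currents found in section three of \cite{FZ}.

\section{All-plus amplitudes with an anomalous magnetic moment}

When all gluons have positive helicity we can apply (\ref{master}) to the operator (\ref{Dirac}). Let us first take $m\ne0$.

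For a column $\chi$ of square spinors, put $\psi=(1+\slashed X/m)\chi$. The column $\slashed X\chi$ consists of angle spinors, so it is annihilated by $\Phi$. Thus
\begin{equation}
\cD\psi=\frac1m\,K\chi,\qquad K=X^2-m^2+h\,\Phi,\qquad h=1+\frac a2 .\label{second}
\end{equation}
This $K$ is the auxiliary scalar operator of \cite{LP}, whose parameter $\hat g_L$ equals $2h$. If $\chi$ obeys (\ref{column}) for $K$ with $\chi_n=\bket v$, then $\psi$ obeys (\ref{column}) for $\cD$ with $\psi_n=v$. Hence (\ref{row0}) and (\ref{master}) give
\begin{equation}
A(1^+,\dots,n^+)=\frac{\bbra u\,\cS(K)\,\bket v}{m\,\Spaa{r1}\Spaa{12}\cdots\Spaa{n-1,n}} .\label{chain}
\end{equation}
By (\ref{Xsq}) and (\ref{Phiij}), the entries of $K$ are the $2\times2$ matrices $K_{jj}=y_j$ and
\begin{equation}
K_{ij}=\Spab{i|Q_i|j}+h\Big(\bket j\bra i\slashed P_{i+1,j}-\slashed P_{i+1,j-1}\ket i\bbra j\Big),\qquad i<j .\label{Kij}
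\end{equation}

\subsection{The closed formula}

Formula (\ref{chain}) has $2^{n-1}$ terms. They can be summed because $K_{ij}$ depends on $i$ only through the momentum twistor \cite{Hodges}
\begin{equation}
Z_i=\big(\ket i,\ \slashed Q_i\ket i\big),
\end{equation}
and is linear in it. For a general pair $Z=(\ket\lambda,\bket\mu)$, define
\begin{equation}
W_j(Z)=\Spbb{j\mu}+h\Big(\bket j\bbra{\omega_j}+\bket{\omega_{j-1}}\bbra j\Big),\qquad \bket{\omega_j}=\bket\mu-\slashed Q_j\ket\lambda .\label{W}
\end{equation}
For $Z=Z_i$ we have $\bket{\omega_{j-1}}=-\slashed P_{i+1,j-1}\ket i$ and $\bbra{\omega_j}=\bra i\slashed P_{i+1,j}$, so that $W_j(Z_i)=K_{ij}$.

Write $W_j(Z)=\sum_{A=1}^4Z^AW_{jA}$, where each $W_{jA}$ is a $2\times2$ matrix, and introduce the $8\times8$ matrices
\begin{equation}
(M_j)_A{}^B=\delta_A^B-\frac{W_{jA}\,Z_j^B}{y_j}.
\end{equation}
When the product $Z_0M_1\cdots M_{n-1}W_n$ is expanded, each factor $M_j$ contributes either the identity or a propagator $-1/y_j$ between two vertices. The result is exactly the sum (\ref{Schur}).

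For $n\ge2$ we choose $\bra r=\bbra1\slashed p$, so that $\Spaa{r1}=y_1$. We obtain
\begin{equation}
\boxed{\;A(1^+,\dots,n^+)=\frac{\bbra u\;Z_0\,M_1M_2\cdots M_{n-1}\,W_n\;\bket v}{m\,y_1\,\Spaa{12}\Spaa{23}\cdots\Spaa{n-1,n}},\qquad Z_0=-\big(\slashed p\bket1,\ m^2\bket1\big).\;}\label{product}
\end{equation}
This is the main result of this section, and we make three comments on it.

First, there are no spurious poles. With our choice of $r$ we have $W_1(Z_0)=hy_1\bket1\bbra1$, so $Z_0M_1=Z_0-h\bket1\bbra1Z_1$ has no pole. The amplitude is thus a polynomial of degree at most $n$ in $a$, with only simple poles at $y_j=0$ and $\Spaa{j,j+1}=0$.

Secondly, only the square block of the Pauli term has entered. A chromo-electric moment gives different coefficients to the two blocks, and it is included by letting $a$ be the complex coefficient of the square block. The all-minus amplitudes follow by conjugation. Together they supply all the input needed by the gluon recursion of \cite{LP}.

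Thirdly, the derivation extends to higher spin. In the chiral description \cite{OS}, a field of spin $s$ carries $2s$ symmetrized square indices. With an arbitrary dipole coupling its wave operator is $K$ of (\ref{second}), where the traceless matrix $\Phi$ now acts in the spin $s$ representation. The product in (\ref{product}) keeps its form, with the traceless matrix multiplying $h$ in (\ref{W}) taken in the same representation. The matrices $M_j$ then have size $4(2s+1)$.

\subsection{The boundary contribution}

We return to the deformation (\ref{shift}) with wave functions (\ref{frame}), for $n\ge2$. The spinors $\bbra u$ and $\bket v$ in (\ref{chain}) do not depend on $z$, and $K\to K+zG$ with $G=2l\cdot X$. The entries of $G$ are
\begin{equation}
G_{jj}=\Spab{l|Q_j|l},\qquad G_{ij}=\Spaa{li}\Spbb{jl}\quad(i<j).
\end{equation}
We are free to choose $\ket r=\ket l$, and then the row $i=0$ of $G$ vanishes. Moreover, the column $\xi_j=\Spaa{lj}$ is a null vector of $G$, because
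\begin{equation}
(G\xi)_i=\Spaa{li}\Big(\Spab{l|Q_i|l}+\sum_{j>i}\Spaa{lj}\Spbb{jl}\Big)=\Spaa{li}\Spab{l|Q_n|l}=0 .
\end{equation}
This means that $-G_{II}^{-1}G_{In}=\xi_I/\xi_n$. So the large $z$ limit exists and equals
\begin{equation}
\lim_{z\to\infty}\cS(K+zG)=K_{0n}-K_{0I}G_{II}^{-1}G_{In}=\frac1{\Spaa{ln}}\sum_{j=1}^nK_{0j}\Spaa{lj}.
\end{equation}

Let $P=P_{1,n}$. The first term of (\ref{Kij}) contributes $-\Spaa{l|\slashed p\slashed P|l}$ to the sum. This is zero, since $l\cdot p=l\cdot P=0$ implies $\bra l\slashed p\propto\bbra l$ and $\slashed P\ket l\propto\bket l$. The second term telescopes:
\begin{equation}
\sum_{j=1}^n\Phi_{0j}\Spaa{lj}=-\sum_{j=1}^n\Big(\slashed k_j\ket l\bra l\slashed P_{1,j}+\slashed P_{1,j-1}\ket l\bra l\slashed k_j\Big)=-\slashed P\ket l\bra l\slashed P .
\end{equation}
We conclude that $A(z)=B+O(1/z)$ for all quark spins, with
\begin{equation}
B=\frac{2+a}{2m}\;\frac{\Spba{u|\slashed P|l}\,\Spab{l|\slashed P|v}}{\Spaa{l1}\Spaa{12}\cdots\Spaa{n-1,n}\Spaa{nl}} .\label{Bplus}
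\end{equation}
Although the amplitude has degree $n$ in $a$, its boundary contribution is linear in $a$. With (\ref{Bplus}), the recursion (\ref{recursion}) involves only on-shell all-plus amplitudes, and no off-shell current is needed.

\subsection*{Example 1: minimal coupling}

For $a=0$ we can also solve the Dirac equation starting from angle spinors. For a column of numbers $\phi$, put $\psi=(1+\slashed X/m)\ket v\phi$. By (\ref{Xsq}), $\cD\psi=\ket v(X^2-m^2)\phi/m$. So $\bbra u\cS(K)\bket v$ in (\ref{chain}) equals $\Spaa{uv}\,\cS(X^2-m^2)$, and
\begin{equation}
\cS(X^2-m^2)=\bra r\slashed p\,\prod_{j=1}^{n-1}\Big(1-\frac{\slashed k_j\slashed Q_j}{y_j}\Big)\bket n .
\end{equation}
Take $\bra r=\bbra1\slashed p$, for which the factor $j=1$ acts trivially. Using $y_j-\slashed k_j\slashed Q_j=y_{j-1}+\slashed Q_{j-1}\slashed k_j$, we find
\begin{equation}
A\big|_{a=0}=\frac{m\Spaa{uv}\;\bbra1\prod_{j=2}^{n-1}\big(y_{j-1}+\slashed Q_{j-1}\slashed k_j\big)\bket n}{y_1\cdots y_{n-1}\,\Spaa{12}\cdots\Spaa{n-1,n}} .
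\end{equation}
This agrees with the known formula \cite{FRT,Ochirov}.

\subsection*{Example 2: two gluons}

For $n=2$ and $\bra r=\bbra1\slashed p$, the entries (\ref{Kij}) are
\begin{align}
K_{01}&=hy_1\bket1\bbra1,\qquad K_{12}=\Spab{1|p|2}+h\Spaa{12}\bket2\bbra2,\nonumber\\
K_{02}&=m^2\Spbb{12}+h\Big(y_1\bket2\bbra1+y_1\bket1\bbra2+\Spab{2|p|1}\bket2\bbra2\Big).
\end{align}
To simplify $K_{02}-K_{01}K_{12}/y_1$ we use $y_1+\Spab{2|p|2}+s_{12}=0$, the Schouten identity, and $\Spbb{u|\slashed p\slashed P|v}=m^2(\Spaa{uv}-\Spbb{uv})$. The result is
\begin{equation}
A(1^+,2^+)=\frac{\Spbb{12}}{y_1\Spaa{12}}\Big\{m\Spaa{uv}+\frac{am}2\big(\Spaa{uv}-\Spbb{uv}\big)-\frac{a(2+a)}{4m}\Spaa{12}\Spbb{u1}\Spbb{2v}\Big\}.\label{two}
\end{equation}

Under the deformation, $y_1\to y_1+z\Spab{1|l|1}$ and $\Spaa{uv}\to\Spaa{uv}+z\Spbb{ul}\Spab{l|\slashed P|v}/m^2$. The limit of (\ref{two}) is therefore
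\begin{equation}
\frac{h\,\Spbb{12}\Spbb{ul}\Spab{l|\slashed P|v}}{m\,\Spab{1|l|1}\Spaa{12}} .
\end{equation}
This agrees with (\ref{Bplus}), since $\slashed P\ket l=\bket l\,\Spbb{12}\Spaa{2l}/\Spbb{1l}$.

If instead we let $m\to0$ at fixed $\kappa$, with $\bbra u\to\bbra q$ and $\bket v\to\bket{\bar q}$, then (\ref{two}) tends to $\kappa\Spbb{12}^2/\Spaa{q\bar q}$. This is the massless amplitude given in \cite{LP}.

\subsection*{Example 3: massless quarks}

Finally we take $m=0$ and two positive helicity quarks, which is the case considered in \cite{FZ}. Choose $\ket0=\ket q$ and write $\bbra0=\bbra q$. The row $\bar\psi_j=\bbra j$ and the column $\psi_j=\slashed Q_j\ket j/\Spaa{n\bar q}$ have the end values $\bar\psi_0=\bbra q$ and $\psi_n=\bket{\bar q}$. They are null vectors of $\slashed X$:
\begin{equation}
(\bar\psi\slashed X)_j=\bbra j(\slashed Q_j-\slashed Q_{j-1})=0,\qquad
(\slashed X\psi)_i=\frac{\ket i}{\Spaa{n\bar q}}\Big(Q_i^2+\sum_{j>i}(Q_j^2-Q_{j-1}^2)\Big)=0 ,
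\end{equation}
with $Q_{-1}=0$. The solution of (\ref{column}) for $\cD=\slashed X+\kappa\Phi$ is $\psi+\psi'$, where $\psi'$ consists of angle spinors and is annihilated by $\Phi$. Hence (\ref{row0}) equals $\bar\psi\cD(\psi+\psi')=\kappa\bar\psi\Phi\psi$, and
\begin{equation}
A=\frac{\kappa}{\Spaa{q1}\Spaa{12}\cdots\Spaa{n\bar q}}\sum_{0\le i<j\le n}\bbra i\Phi_{ij}\slashed Q_j\ket j .\label{massless}
\end{equation}
A closed formula for this amplitude was first found in \cite{LP}. For $n=3$ the sum in (\ref{massless}) is
\begin{equation}
\Spaa{12}\Spbb{2\bar q}\Spaa{\bar q3}\Spbb{31}+s_{q1}s_{12}+(s_{13}+s_{23})s_{3\bar q},
\end{equation}
which gives the five-point amplitude of \cite{FZ} up to overall normalization.

Under (\ref{shift0}), the shift of $\bbra0$ does not affect the sum in (\ref{massless}). Indeed, with $b_j=\Spab{q|Q_j|\bar q}$ we have $\bbra{\bar q}\Phi_{0j}\slashed Q_j\ket j=b_{j-1}Q_{j-1}^2-b_jQ_j^2$ for every $z$, and these terms add up to zero. So the sum is linear in $z$, as is $\Spaa{n\bar q}$, and
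\begin{equation}
B=-\frac{\kappa}{\Spaa{q1}\Spaa{12}\cdots\Spaa{nq}}\sum_{0\le i<j\le n}\bbra i\Phi_{ij}\bket{\bar q}\Spaa{qj}.\label{Bmassless}
\end{equation}
For $n=2$ this equals the whole amplitude $\kappa\Spbb{12}^2/\Spaa{q\bar q}$. That must be so, because this amplitude does not depend on $z$.

Here we differ from \cite{FZ}. The boundary term kept there is the single vertex proportional to $\Spba{q|\slashed P|q}\Spab{q|\slashed P|\bar q}$, which vanishes by momentum conservation. The missing piece is $\bar u_1S_1v_0$ in (\ref{Bgeneral}), where the linear growth of the wave function compensates the $1/z$ term of the propagators.

\section{Summary}

We have obtained two kinds of results. The first concerns off-shell currents. For positive helicity gluons the whole set of currents is gauge equivalent to the matrix (\ref{X}). The all-plus amplitude of any wave operator of the form (\ref{Lag}) is then given by (\ref{master}), which is a product of matrices of fixed size. For a massive quark with anomalous magnetic moment this gives the closed formula (\ref{product}).

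The second concerns the fermion pair deformation, which shifts the matrix of currents by a multiple of the identity. Expanding in this shift gives the boundary contribution (\ref{Bgeneral}) for any mass, moment and helicities. In the all-plus sector it reduces to (\ref{Bplus}) for massive quarks and to (\ref{Bmassless}) for massless ones.

Some questions remain. For mixed helicities our boundary contribution still contains off-shell currents, and we have not found a matrix as simple as (\ref{X}) for them. Such a matrix for one negative helicity gluon would extend the results of \cite{Das} to non-minimal couplings. It would also be interesting to look for an analogue of (\ref{X}) in self-dual gravity.

\end{document}
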